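\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cX{\mathcal{X}}
\def\bC{\mathbb{C}}
\def\bD{\mathbb{D}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\E{\mathbb{E}}

\begin{document}

\title{Densities for the non-linear stochastic wave equation in any dimension, without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the non-linear stochastic wave equation on $\bR_+\times\bR^d$, for arbitrary $d\geq 1$, with Lipschitz coefficients, constant initial data, and a Gaussian noise which is white in time and homogeneous in space. Nothing is assumed about the zeros of the diffusion coefficient. Under Dalang's condition, and if the support of the spectral measure has positive Lebesgue measure, we prove that $u(t,x)$ has a density unless it is deterministic. For $d\geq 2$, any finite number of non-deterministic values of the solution have a joint density. For $d\leq 3$ and smooth coefficients, we show that these densities are smooth under a finite-order condition at the initial time, for a class of noises which includes the Riesz kernels.
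\end{abstract}

\section{Introduction}

This article is concerned with the law of the solution to the non-linear stochastic wave equation, in an arbitrary spatial dimension $d\geq 1$:
\begin{equation}
\label{wave}
\left\{\begin{array}{l}
\displaystyle \frac{\partial^2 u}{\partial t^2}(t,x)=\Delta u(t,x)+\sigma(u(t,x))\dot W(t,x)+b(u(t,x)),\quad t>0,\ x\in\bR^d,\\[2ex]
\displaystyle u(0,x)=u_0,\qquad \frac{\partial u}{\partial t}(0,x)=v_0,\quad x\in\bR^d.
\end{array}\right.
\end{equation}
Here $u_0,v_0$ are real numbers, $\sigma,b$ are Lipschitz functions, and $W$ is a centered Gaussian noise with covariance
\begin{align*}
\E[W(\varphi)W(\psi)]&=\int_0^\infty\!\!\int_{\bR^d}\int_{\bR^d}\varphi(t,y)\psi(t,y-x)\,dy\,\Gamma(dx)\,dt\\
&=\int_0^\infty\!\!\int_{\bR^d}\widehat\varphi(t,\xi)\overline{\widehat\psi(t,\xi)}\,\mu(d\xi)\,dt .
\end{align*}
The measure $\Gamma\neq 0$ is non-negative, non-negative-definite and tempered, $\mu$ is its (symmetric) spectral measure, and $\widehat\varphi(t,\xi)=\int e^{i\xi\cdot x}\varphi(t,x)dx$.

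We ask when $u(t,x)$ has a density, if $\sigma$ is allowed to vanish. Before reviewing what is known, we say what is meant by a solution. Let $G(t)$ be the fundamental solution of the wave equation, so that $\widehat{G(t)}(\xi)=\sin(t|\xi|)/|\xi|$. Let $\theta_x$ be the transformation of random variables which corresponds to shifting the noise by $x$.

\begin{definition}
{\rm A {\em solution} of \eqref{wave} is an adapted and $L^2(\Omega)$-continuous random field $u$ such that $u(t,x)=\theta_xu(t,0)$ and
\begin{align*}
u(t,x)=u_0+tv_0&+\int_0^t\!\int_{\bR^d}G(t-s,x-y)\sigma(u(s,y))W(ds,dy)\\
&+\int_0^t\!\int_{\bR^d}G(t-s,x-y)b(u(s,y))\,dy\,ds .
\end{align*}}
\end{definition}

The meaning of the integrals is recalled in Section \ref{sec-fourier}. The solution was constructed by Dalang \cite{dalang99} for $d\leq 3$ and by Conus and Dalang \cite{CD08} for all $d$, under {\em Dalang's condition}, which we assume throughout:
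\begin{equation}
\label{dalang}
\int_{\bR^d}\frac{\mu(d\xi)}{1+|\xi|^2}<\infty .
\end{equation}

The study of the density began with Carmona and Nualart \cite{CN88}. They treated the white noise in dimension $1$, under conditions on the initial data which allow $\sigma$ to have zeros. In higher dimensions, the results for non-linear equations rest on the ellipticity condition
\begin{equation}
\label{elliptic}
\inf_{z\in\bR}|\sigma(z)|>0 .
\end{equation}
Under \eqref{elliptic}, existence and smoothness of the density were obtained in \cite{MS99,MMS01} for $d=2$, and in \cite{QS04a,QS04b,NQ07} for $d=3$.

For $d\geq 4$, $G(t)$ is not a measure, and the theory of \cite{CD08} provides only second moments when $\sigma$ is non-linear. Sanz-Sol\'e and S\"u\ss\ \cite{SS13} proved that the solution is Malliavin differentiable, and obtained a density when $\sigma$ is constant. In \cite{SS15} they treated Lipschitz functions $\sigma$ satisfying \eqref{elliptic}, by the method of Debussche and Romito \cite{DR14}. This yields a one-point density with some Besov regularity. It requires power-type estimates which go beyond \eqref{dalang}, and which hold for instance for the Riesz kernels.

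For the heat equation, the role of \eqref{elliptic} is well understood. Pardoux and Zhang \cite{PZ93} showed, for the white noise, that the solution has a density as soon as it stops being deterministic. Smoothness without \eqref{elliptic} was proved in \cite{MN08,CHN21}. These proofs use the positivity of the solution of the linearized equation, which is not available for waves. To the best of our knowledge, the corresponding problem for equation \eqref{wave} has been open in every dimension $d\geq 2$.

Our starting point is an idea of Balan, Quer-Sardanyons and Song \cite{BQS19}. They considered the case $d=1$, $\sigma(z)=z$, $b=0$, with a noise which is also colored in time, and proved absolute continuity on $\bR\setminus\{0\}$ (see \cite{BNQZ22} for $d=2$). They do not estimate from below the norm of $Du(t,x)$ in the Hilbert space $\cH$ of the noise. They observe instead that, under a condition on the spectral measure, if this norm is zero then $Du(t,x)$ is zero {\em as a function}. This is then contradicted near the tip of the light cone, on the event where the coefficient of the noise does not vanish.

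For $d\geq 3$ the derivative is not a function of the space variable, so we apply this idea to its Fourier transform. We show that the latter is an entire function of the frequency, with values in $L^2(\Omega)$. If the $\cH$-norm is zero, the Fourier transform must then vanish at every frequency, including those which the noise does not excite. Looking near the tip of the cone as in \cite{BQS19} gives absolute continuity on $\{\sigma\neq 0\}$.

To deal with the zeros of $\sigma$, we let the frequency go to infinity. Along suitable sequences of frequencies, a wave is not scattered by the noise and travels on a light ray. We deduce that if $Du(t,x)=0$, then $\sigma(u)$ vanishes on the whole lateral boundary of the backward light cone of $(t,x)$. This is impossible just after the noise starts to act, when the solution is still nearly deterministic. High-frequency waves of this kind are classical in geometric optics \cite{lax57} and in inverse problems \cite{RS88}. In dimension $1$, the use of the edges of the cone goes back to \cite{CN88}.

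\medskip

\noindent{\bf Assumption A.} The support of $\mu$ has positive Lebesgue measure.

\medskip

This holds for the white noise in dimension $1$, and for the Riesz kernels $\Gamma(dx)=|x|^{-\beta}dx$ with $0<\beta<2\wedge d$, for which $\mu(d\xi)=c|\xi|^{\beta-d}d\xi$. It also holds whenever $\Gamma$ is finite, since $\mu$ then has a continuous density which is positive at $0$.

Let $w$ be the solution of $w''=b(w)$ with $w(0)=u_0$ and $w'(0)=v_0$, and set
$$t_0=\inf\{r\geq 0;\ \sigma(w(r))\neq 0\}\in[0,\infty].$$
Our main result is the following necessary and sufficient condition.

\begin{theorem}
\label{th-main}
Suppose that Assumption A holds. Let $(t_1,x_1),\ldots,(t_n,x_n)$ be distinct points of $(0,\infty)\times\bR^d$, where $d\geq 2$ or $n=1$. The law of
$$F=\big(u(t_1,x_1),\ldots,u(t_n,x_n)\big)$$
is absolutely continuous on $\bR^n$ if and only if $\min_jt_j>t_0$. For $t\leq t_0$, $u(t,x)=w(t)$ a.s.
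\end{theorem}

The restriction on $n$ in dimension $1$ cannot be removed (Remark \ref{rem-d1}). The next result needs no hypothesis on the noise other than \eqref{dalang}. Its interest lies in the case $d\geq 4$, where it extends the existence statement of \cite{SS15} even under \eqref{elliptic}.

\begin{theorem}
\label{th-local}
For any $d\geq 1$, $t>0$ and $x\in\bR^d$, the restriction of the law of $u(t,x)$ to the set $\{z\in\bR;\ \sigma(z)\neq 0\}$ is absolutely continuous.
\end{theorem}

For smoothness we need a quantitative version of Assumption A. Its second part is the slow growth condition used in \cite{BQS19}. It is satisfied by the Riesz kernels.

\medskip

\noindent{\bf Assumption B.} $\Gamma(dx)=f(x)dx$ with $f(x)\leq C(1+|x|^{-\beta})$ for some $\beta\in(0,2\wedge d)$. Moreover, $\mu(d\xi)=g(\xi)d\xi$ with $\int_{\bR^d}(1+|\xi|^2)^{-k}g(\xi)^{-1}d\xi<\infty$ for some integer $k\geq 1$.

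\begin{theorem}
\label{th-smooth}
Let $d\leq 3$ and suppose that Assumption B holds. Suppose that $\sigma$ and $b$ are infinitely differentiable, with bounded derivatives of all positive orders, and that
\begin{equation}
\label{finite-order}
(\sigma\circ w)^{(m)}(0)\neq 0\quad\mbox{for some integer } m\geq 0 .
\end{equation}
Then every vector $F$ as in Theorem \ref{th-main} has an infinitely differentiable density.
\end{theorem}

Condition \eqref{finite-order} holds in particular if $\sigma(u_0)\neq 0$. For real analytic coefficients, it fails only when the solution is deterministic at all times. We do not treat non-constant initial data, nor smoothness for $d\geq 4$.

The plan is the following. In Section \ref{sec-fourier}, we write the equation in Fourier variables. In Section \ref{sec-malliavin}, we compute the Malliavin derivative and prove that it is analytic in the frequency. Section \ref{sec-high} is devoted to its behaviour at high frequencies. Theorems \ref{th-main} and \ref{th-local} are proved in Section \ref{sec-proof}, and Theorem \ref{th-smooth} in Section \ref{sec-smooth}. Appendix \ref{app} contains the averaging lemma by which we select the frequencies.

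\section{The equation in Fourier variables}
\label{sec-fourier}

In this section, we rewrite \eqref{wave} as an equation in $L^2(\Omega)$, and we compare its solution with $w$. We fix $T>0$. Constants denoted by $C$ may depend on $T$, $\mu$, the coefficients and the initial data. We write $\|\cdot\|$ for the norm in $L^2(\Omega;\bC)$.

Let $\cH_\bC$ be the complex space $L^2(\bR_+\times\bR^d,dr\,\mu(d\xi))$. Let $\cH$ be the real Hilbert space of those $h\in\cH_\bC$ which satisfy $h(r,-\xi)=\overline{h(r,\xi)}$. There is an isonormal process $M$ over $\cH$ such that $W(\varphi)=M(\widehat\varphi)$. We assume that $M$ generates the underlying $\sigma$-field, and we let $(\cF_t)$ be its filtration. The multiple integrals $I_n$, the It\^o integral and the Malliavin derivative are extended by complex linearity. Thus, for adapted $v\in L^2(\Omega;\cH_\bC)$,
$$\Big\|\int_0^\infty\!\!\int_{\bR^d}v(s,\zeta)M(ds,d\zeta)\Big\|^2=\int_0^\infty\!\!\int_{\bR^d}\|v(s,\zeta)\|^2\mu(d\zeta)ds .$$

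The shift $\theta_x$ replaces $M(h)$ by $M(e^{ix\cdot\xi}h)$. It preserves the probability and the filtration, and commutes with pointwise operations. We use the standard functional calculus of the unitary group $(\theta_x)$. For a bounded Borel function $m:\bR^d\to\bC$, the operator $m(P)$ acts on the chaos expansion by
\begin{equation}
\label{def-P}
m(P)I_n(\phi)=I_n\big(m(\xi_1+\ldots+\xi_n)\phi\big),\qquad m(P)1=m(0),
\end{equation}
where $\xi_1,\ldots,\xi_n$ are the frequency variables of the kernel $\phi$. Then $\theta_x=e^{ix\cdot P}$, and $m(P)$ preserves $\cF_t$-measurability. Each $X\in L^2(\Omega;\bC)$ has a {\em spectral measure} $\nu_X$, of total mass $\|X\|^2$, such that
$$\|m(P)X\|^2=\int_{\bR^d}|m(\eta)|^2\nu_X(d\eta).$$

For $t>0$, the function $S_t(\eta)=\sin(t|\eta|)/|\eta|$ is a power series in $\eta\cdot\eta$, so it extends to an entire function on $\bC^d$. We set $S_t=0$ for $t\leq 0$, and
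$$J(\eta)=\int_{\bR^d}\frac{\mu(d\zeta)}{1+|\eta+\zeta|^2},\qquad j(\eta)=J(\eta)+\frac{1}{1+|\eta|^2},\qquad \eta\in\bR^d .$$
Part a) of the next lemma is known (see \cite{peszat02}).

\begin{lemma}
\label{lem-S}
a) $J(\eta)\leq J(0)<\infty$ for all $\eta\in\bR^d$.

b) For any $R\geq 0$ there is $C_R$ such that $|S_t(z)|^2\leq C_R(1+|{\rm Re}\,z|^2)^{-1}$ for all $t\leq T$ and all $z\in\bC^d$ with $|{\rm Im}\,z|\leq R$.
\end{lemma}

\begin{proof}
a) The integral $\int e^{-s|\eta+\zeta|^2}\mu(d\zeta)$ is the Fourier transform at $\eta$ of the product of $\Gamma$ by a Gaussian density. Since $\Gamma\geq 0$, it is largest at $\eta=0$. We integrate this inequality against $e^{-s}ds$.

b) Write $z\cdot z=a^2$ with $a\in\bC$. Then $|a|^2\leq|z|^2$ and ${\rm Re}(a^2)=|{\rm Re}\,z|^2-|{\rm Im}\,z|^2$. Hence $2({\rm Im}\,a)^2=|a|^2-{\rm Re}(a^2)\leq 2R^2$ and $|a|^2\geq|{\rm Re}\,z|^2-R^2$. It remains to use $|\sin(ta)/a|\leq e^{tR}\min(t,1/|a|)$.
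\end{proof}

Let $\cX$ be the Banach space of continuous adapted maps from $[0,T]$ to $L^2(\Omega;\bC)$, with the supremum norm. For $\xi\in\bC^d$ and an adapted process $X$ with $\int_0^T\|X(s)\|^2ds<\infty$, we define
\begin{align*}
\cA_\xi X(t)&=\int_0^tS_{t-s}(P+\xi)X(s)\,ds,\\
\cB_\xi X(t)&=\int_0^t\!\int_{\bR^d}S_{t-s}(P+\xi+\zeta)X(s)\,M(ds,d\zeta).
\end{align*}
By the isometry and Lemma \ref{lem-S}, if $|{\rm Im}\,\xi|\leq R$ then
\begin{equation}
\label{AB}
\begin{split}
\|\cA_\xi X(t)\|^2+\|\cB_\xi X(t)\|^2&\leq C_R\int_0^t\!\int_{\bR^d}j(\eta+{\rm Re}\,\xi)\,\nu_{X(s)}(d\eta)\,ds\\
&\leq C_R'\int_0^t\|X(s)\|^2ds .
\end{split}
\end{equation}
The constants do not depend on ${\rm Re}\,\xi$. By dominated convergence, $\cA_\xi X$ and $\cB_\xi X$ belong to $\cX$.

If $\phi$ is a finite measure on $\bR^d$, then
\begin{equation}
\label{physical}
\widehat\phi(P+\zeta)X=\int_{\bR^d}e^{i\zeta\cdot y}\,\theta_yX\,\phi(dy),
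\end{equation}
which is the Fourier transform of the random measure $\theta_yX\,\phi(dy)$. For $d\leq 3$, this shows that $\cA_0X(t)$ and $\cB_0X(t)$ are the values at $(t,0)$ of the convolutions of $G$ with $\theta_yX(s)$ and with $\theta_yX(s)\dot W(s,y)$. For general $d$ the same is true when $G$ is mollified, and the integrals of \cite{CD08} are obtained by removing the mollification. Therefore, writing $u(t)=u(t,0)$, equation \eqref{wave} reads
\begin{equation}
\label{eq-u}
u(t)=u_0+tv_0+\cA_0[b(u)](t)+\cB_0[\sigma(u)](t).
\end{equation}
The operators $\cA_0$ and $\cB_0$ map real processes to real processes. By \eqref{AB}, the Picard iterations converge in $\cX$ to the unique solution of \eqref{eq-u}.

\begin{lemma}
\label{lem-t0}
If $t\leq t_0$, then $u(t)=w(t)$ a.s. If $t>t_0$, then
$$\inf_{0\leq r<t}\bP\big(\sigma(u(r))=0\big)=0 .$$
\end{lemma}

\begin{proof}
Since $S_t(P)1=t$, we have $w(t)=u_0+tv_0+\cA_0[b(w)](t)$. We subtract this from \eqref{eq-u} and use \eqref{AB}, the Lipschitz property and Gronwall's lemma. This gives
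\begin{equation}
\label{u-w}
\|u(r)-w(r)\|^2\leq C\int_0^r\sigma(w(s))^2ds,\qquad r\leq T,
\end{equation}
and the first statement follows.

Now let $t_0<t\leq T$ and $0<\varepsilon<t-t_0$. Let $r$ be a point at which $|\sigma\circ w|$ attains its maximum on $[t_0,t_0+\varepsilon]$. This maximum is positive by the definition of $t_0$, and the right-hand side of \eqref{u-w} is at most $C\varepsilon\,\sigma(w(r))^2$. By Chebyshev's inequality,
$$\bP\big(\sigma(u(r))=0\big)\leq\frac{\|\sigma(u(r))-\sigma(w(r))\|^2}{\sigma(w(r))^2}\leq C\varepsilon .\qedhere$$
\end{proof}

\section{Malliavin derivative of the solution}
\label{sec-malliavin}

In this section, we show that $Du(t,x)$ has a version which is defined at every frequency and is analytic. We refer to \cite{nualart06} for Malliavin calculus. The derivative of $X\in\bD^{1,2}$ is an element of $L^2(\Omega;\cH_\bC)$, whose value at $(r,\xi)$ is denoted by $D_{r,\xi}X$.

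We will use the criterion of Bouleau and Hirsch \cite{BH86} (see also Section 2.1 of \cite{nualart06}). If $F_1,\ldots,F_n\in\bD^{1,2}$ are real and $\gamma_F=(\langle DF_i,DF_j\rangle_\cH)_{i,j}$, then
\begin{equation}
\label{BH}
\bP(F\in B,\ \det\gamma_F>0)=0\quad\mbox{for every Lebesgue-null Borel set } B\subset\bR^n .
\end{equation}
We fix bounded Borel versions $\sigma'$ and $b'$ of the derivatives of $\sigma$ and $b$. For real $X\in\bD^{1,2}$, we have $D\sigma(X)=\sigma'(X)DX$, and similarly for $b$. This follows by mollifying $\sigma$, because by \eqref{BH}, $DX=0$ a.s. on $\{X\in B\}$ if $B$ is a null set.

Since $D_{r,\xi}I_n(\phi)=nI_{n-1}(\phi(\cdot,r,\xi))$ for symmetric $\phi$, relation \eqref{def-P} implies that $m(P)$ preserves $\bD^{1,2}$ and
\begin{equation}
\label{commute}
D_{r,\xi}\,m(P)X=m(P+\xi)D_{r,\xi}X .
\end{equation}

\begin{lemma}
\label{lem-DAB}
Let $X\in\cX$ be such that $X(s)\in\bD^{1,2}$ for all $s$ and $\int_0^T\E\|DX(s)\|_{\cH_\bC}^2ds<\infty$. Then $\cA_0X(t)$ and $\cB_0X(t)$ belong to $\bD^{1,2}$, and for almost all $(r,\xi)$,
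\begin{align*}
D_{r,\xi}\cA_0X(t)&=\cA_\xi[D_{r,\xi}X](t),\\
D_{r,\xi}\cB_0X(t)&=S_{t-r}(P+\xi)X(r)+\cB_\xi[D_{r,\xi}X](t).
\end{align*}
\end{lemma}

\begin{proof}
The first formula follows from \eqref{commute}. For the second, let $v(s,\zeta)=S_{t-s}(P+\zeta)X(s)$. By \eqref{commute}, $D_{r,\xi}v(s,\zeta)=S_{t-s}(P+\xi+\zeta)D_{r,\xi}X(s)$. By Lemma \ref{lem-S}, this is square integrable in all its variables. We can therefore differentiate the It\^o integral of $v$ (Section 1.3 of \cite{nualart06}). Its derivative at $(r,\xi)$ is $v(r,\xi)$ plus the It\^o integral of $D_{r,\xi}v$.
\end{proof}

For $\xi\in\bC^d$, we introduce the linearized operator
$$\cK_\xi X=\cA_\xi[b'(u)X]+\cB_\xi[\sigma'(u)X].$$
If $|{\rm Im}\,\xi|\leq R$, iterating \eqref{AB} shows that the norm of $\cK_\xi^k$ on $\cX$ is at most $(C_R^k/k!)^{1/2}$. Hence, for $X_0\in\cX$, the equation $X=X_0+\cK_\xi X$ has the unique solution $\sum_{k\geq 0}\cK_\xi^kX_0$, and
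\begin{equation}
\label{stable}
\sup_{s\leq t}\|X(s)\|\leq C_R\sup_{s\leq t}\|X_0(s)\|,\qquad t\leq T .
\end{equation}
For {\em every} $r\in[0,T]$ and $\xi\in\bC^d$, we let $Y_{r,\xi}\in\cX$ be the solution of
\begin{equation}
\label{eq-Y}
Y_{r,\xi}(t)=S_{t-r}(P+\xi)\sigma(u(r))+\cK_\xi Y_{r,\xi}(t).
\end{equation}
It vanishes for $t\leq r$. We set $Y_{r,\xi}(t,x)=e^{i\xi\cdot x}\theta_xY_{r,\xi}(t)$.

\begin{lemma}
\label{lem-entire}
For each $r$, the map $\xi\mapsto Y_{r,\xi}$ is holomorphic from $\bC^d$ to $\cX$. The map $(r,\xi)\mapsto Y_{r,\xi}$ is continuous on $[0,T]\times\bR^d$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-S}.b) and Cauchy's estimates, for $\xi,\xi'$ in a bounded subset of $\bC^d$, $\eta\in\bR^d$ and $t\leq T$,
\begin{align*}
|\nabla S_t(\eta+\xi)|&\leq C(1+|\eta|^2)^{-1/2},\\
|S_t(\eta+\xi')-S_t(\eta+\xi)-(\xi'-\xi)\cdot\nabla S_t(\eta+\xi)|&\leq C|\xi'-\xi|^2(1+|\eta|^2)^{-1/2}.
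\end{align*}
The proof of \eqref{AB} uses only this decay in $\eta$. So $\xi\mapsto\cK_\xi$ is complex differentiable in the operator norm. Likewise, the first term on the right-hand side of \eqref{eq-Y} is holomorphic with values in $\cX$. The series which defines $Y_{r,\xi}$ converges locally uniformly in $\xi$, and this proves the first statement.

On $\bR^d$ we have $|S_t-S_{t'}|\leq|t-t'|$. Since $u\in\cX$, the first term on the right-hand side of \eqref{eq-Y} is continuous in $r$, uniformly in $\xi\in\bR^d$. By \eqref{stable}, so is $Y_{r,\xi}$.
\end{proof}

\begin{theorem}
\label{th-D}
For all $t\leq T$ and $x\in\bR^d$, $u(t,x)\in\bD^{1,2}$ and $D_{r,\xi}u(t,x)=Y_{r,\xi}(t,x)$ for $dr\,\mu(d\xi)$-almost all $(r,\xi)\in[0,T]\times\bR^d$.
\end{theorem}

\begin{proof}
By \eqref{commute} we may take $x=0$. We note that, by Lemma \ref{lem-S},
\begin{equation}
\label{source}
\int_{\bR^d}\sup_{t\leq T}\|S_t(P+\xi)X\|^2\mu(d\xi)\leq C\int_{\bR^d}J(\eta)\nu_X(d\eta)\leq C\|X\|^2 .
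\end{equation}
Let $u^{(k)}$ be the Picard iterations for \eqref{eq-u}, started from $u_0+tv_0$. By induction, using Lemma \ref{lem-DAB}, \eqref{AB} and \eqref{source}, $u^{(k)}(t)\in\bD^{1,2}$ and
$$\E\|Du^{(k+1)}(t)\|_\cH^2\leq C+C\int_0^t\E\|Du^{(k)}(s)\|_\cH^2\,ds .$$
These quantities are therefore bounded in $k$ and $t$. By Lemma 1.2.3 of \cite{nualart06}, $u(t)\in\bD^{1,2}$, with the same bound.

We now apply Lemma \ref{lem-DAB} to \eqref{eq-u}. For each $t$, this shows that $D_{r,\xi}u$ satisfies \eqref{eq-Y} for almost all $(r,\xi)$. The function
$$\Delta(t)=\int_0^T\!\!\int_{\bR^d}\|D_{r,\xi}u(t)-Y_{r,\xi}(t)\|^2\mu(d\xi)dr$$
is bounded, by \eqref{stable} and \eqref{source}. By \eqref{AB}, $\Delta(t)\leq C\int_0^t\Delta(s)ds$. Hence $\Delta=0$.
\end{proof}

The following corollary plays the role of Corollary 2.4 of \cite{BQS19}.

\begin{corollary}
\label{cor-vanish}
Let $t_1,\ldots,t_n\leq T$, and let $c_1,\ldots,c_n$ be bounded random variables such that $\sum_jc_jDu(t_j,x_j)=0$ a.s. Then
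\begin{equation}
\label{vanish}
\sum_{j=1}^nc_jY_{r,\xi}(t_j,x_j)=0\quad\mbox{a.s.}
\end{equation}
for every $r\in[0,T]$ and every $\xi$ in the support of $\mu$. Under Assumption A, \eqref{vanish} holds for every $r\in[0,T]$ and every $\xi\in\bR^d$.
\end{corollary}

\begin{proof}
The left-hand side of \eqref{vanish} is a continuous $L^2(\Omega)$-valued function of $(r,\xi)$. By Theorem \ref{th-D}, it vanishes $dr\,\mu(d\xi)$-almost everywhere, hence on the support of this measure. For fixed $r$, its inner product with any element of $L^2(\Omega)$ is real analytic on $\bR^d$. If it vanishes on a set of positive Lebesgue measure, it vanishes identically.
\end{proof}

\begin{remark}
\label{rem-physical}
{\rm Suppose that $d=1$, or that $d\leq 3$ and $\Gamma$ has a density. Then $G(t)$ is a non-negative measure of mass $t$, supported in the closed ball of radius $t$. For any predictable field $N$ with bounded second moments, one can define (see \cite{NQ07})
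\begin{align*}
KN(t,x)=&\int_0^t\!\int_{\bR^d}G(t-s,x-y)\sigma'(u(s,y))N(s,y)W(ds,dy)\\
&+\int_0^t\!\int_{\bR^d}G(t-s,x-dy)\,b'(u(s,y))N(s,y)\,ds .
\end{align*}
Since $G$ and $\Gamma$ are non-negative, the inequalities of Burkholder and Minkowski give, for $p\geq 2$,
\begin{equation}
\label{K-bound}
\|KN(t,x)\|_p^2\leq C_p\int_0^t\sup_{|y-x|\leq t-s}\|N(s,y)\|_p^2\,ds,
\end{equation}
where $\|\cdot\|_p$ is the norm in $L^p(\Omega)$. So if $N_0$ is bounded in $L^p(\Omega)$, the equation $N=N_0+KN$ has a unique solution with bounded second moments, and this solution is bounded in $L^p(\Omega)$. Applying $e^{i\xi\cdot x}\theta_x$ to \eqref{eq-Y} and using \eqref{physical}, we see that for $\xi\in\bR^d$,
\begin{equation}
\label{eq-Y-phys}
Y_{r,\xi}(t,x)=1_{\{t>r\}}\int_{\bR^d}G(t-r,x-dz)\,e^{i\xi\cdot z}\sigma(u(r,z))+KY_{r,\xi}(t,x).
\end{equation}}
\end{remark}

\section{The Malliavin derivative at high frequencies}
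\label{sec-high}

In this section, we recover the values of $\sigma(u)$ on the boundary of the light cone from the derivative. The difficulty is that $\sigma(u(r,\cdot))$ and the noise are rough, so that they may send a wave of frequency $\xi$ back to low frequencies. For a finite measure $\rho$ on $\bR^d$, we quantify this effect by
$$\cE_\rho(\xi)=\int_{Q(\xi)}\frac{|\xi|^2}{1+|\eta+\xi|^2}\,\rho(d\eta),\qquad Q(\xi)=\{\eta\in\bR^d;\ |\eta+\xi|<|\xi|/2\}.$$

\begin{proposition}
\label{prop-optics}
Let $0\leq r<t\leq T$ and $\tau=t-r$. Set $Z=\sigma(u(r))$ and $\rho(d\eta)=\nu_Z(d\eta)+(1+|\eta|^2)^{-1}\mu(d\eta)$. Let $\omega$ be a unit vector, and let $\lambda_k\to\infty$ be such that $\cE_\rho(\lambda_k\omega)\to 0$. Then, for any $x\in\bR^d$,
$$\Big\|\lambda_kY_{r,\lambda_k\omega}(t,x)-\frac{1}{2i}\sum_{\epsilon=\pm1}\epsilon\,e^{i\lambda_k(\omega\cdot x+\epsilon\tau)}\sigma\big(u(r,x+\epsilon\tau\omega)\big)\Big\|\to 0 .$$
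\end{proposition}

\begin{proof}
It suffices to take $x=0$. Let $\xi_k=\lambda_k\omega$. For $s\in[r,T]$, we set
\begin{align*}
X_k(s)&=\lambda_kS_{s-r}(P+\xi_k)Z,\\
X_k'(s)&=\sin\big((s-r)(\lambda_k+\omega\cdot P)\big)Z=\frac{1}{2i}\sum_{\epsilon=\pm1}\epsilon\,e^{i\epsilon(s-r)\lambda_k}Z_\epsilon(s),
\end{align*}
where $Z_\epsilon(s)=\theta_{\epsilon(s-r)\omega}Z$. All these processes are set to $0$ for $s<r$. We have to show that $\|\lambda_kY_{r,\xi_k}(t)-X_k'(t)\|\to 0$.

{\em Step 1. (The free wave)} We prove that $\sup_s\|X_k(s)-X_k'(s)\|\to 0$. The square of this quantity is at most $\int m_k^2\,d\nu_Z$, where
$$m_k(\eta)=\sup_{0\leq s\leq T}\big|\lambda_kS_s(\eta+\xi_k)-\sin\big(s(\lambda_k+\omega\cdot\eta)\big)\big| .$$
For fixed $\eta$, $|\eta+\xi_k|-\lambda_k-\omega\cdot\eta\to 0$, and so $m_k(\eta)\to 0$. Outside $Q(\xi_k)$ we have $m_k\leq 3$, so this part of the integral tends to $0$ by dominated convergence. On $Q(\xi_k)$ we have $|\eta|>\lambda_k/2$. By Lemma \ref{lem-S}.b), the remaining part is at most
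$$C\cE_\rho(\xi_k)+2\nu_Z(\{|\eta|>\lambda_k/2\}),$$
which also tends to $0$.

{\em Step 2. (The noise)} We prove that $j(\eta+\xi_k)\to 0$ for every $\eta$. We split the integral which defines $J(\xi_k)$ in two parts. If $\zeta\notin Q(\xi_k)$, then $|\zeta|\leq 3|\zeta+\xi_k|$. So this part tends to $0$ by \eqref{dalang} and dominated convergence. If $\zeta\in Q(\xi_k)$ and $\lambda_k\geq 1$, then $1+|\zeta|^2\leq 4\lambda_k^2$. So the other part is at most $4\cE_\rho(\xi_k)$. Thus $j(\xi_k)\to 0$. By Peetre's inequality, $j(\eta+\xi_k)\leq 2(1+|\eta|^2)j(\xi_k)\to 0$.

{\em Step 3. (The scattered wave)} By \eqref{eq-Y}, $R_k=\lambda_kY_{r,\xi_k}-X_k$ satisfies $R_k=\cK_{\xi_k}X_k+\cK_{\xi_k}R_k$. By \eqref{stable}, it remains to show that $\cK_{\xi_k}X_k\to 0$ in $\cX$. By Step 1 and \eqref{AB}, we may replace $X_k$ by $X_k'$. Multiplication by a complex number of modulus $1$ does not change a spectral measure. Hence the first inequality in \eqref{AB} gives
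$$\sup_{s\leq T}\|\cK_{\xi_k}X_k'(s)\|^2\leq C\sum_{\epsilon=\pm1}\int_r^T\!\!\int_{\bR^d}j(\eta+\xi_k)\,\big(\nu_{\sigma'(u(s))Z_\epsilon(s)}+\nu_{b'(u(s))Z_\epsilon(s)}\big)(d\eta)\,ds .$$
The measures on the right-hand side do not depend on $k$, and their masses are at most $C\|Z\|^2$. Since $j$ is bounded, Step 2 and dominated convergence complete the proof.
\end{proof}

\begin{theorem}
\label{th-cone}
Suppose that Assumption A holds. Let $(t_1,x_1),\ldots,(t_n,x_n)$ be distinct points of $(0,T]\times\bR^d$, where $d\geq 2$ or $n=1$. Let $c_1,\ldots,c_n$ be bounded random variables such that $\sum_jc_jDu(t_j,x_j)=0$ a.s. Then for every $j$, every $r\in[0,t_j)$ and every unit vector $\omega$,
\begin{equation}
\label{cone}
c_j\,\sigma\big(u(r,x_j+(t_j-r)\omega)\big)=0\quad\mbox{a.s.}
\end{equation}
\end{theorem}

\begin{proof}
{\em Case 1: $d\geq 2$.} Fix $r$. We consider only the indices $j$ for which $\tau_j=t_j-r>0$, since $Y_{r,\xi}(t_j,x_j)=0$ for the others. For almost every $\omega$ on the unit sphere, the numbers
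$$a_{j,\epsilon}=\omega\cdot x_j+\epsilon\tau_j,\qquad\epsilon=\pm1,$$
are all distinct. Indeed, if $x_i\neq x_j$, an equality $a_{i,\epsilon}=a_{j,\epsilon'}$ confines $\omega$ to a hyperplane. If $x_i=x_j$, it forces $\epsilon=\epsilon'$ and $t_i=t_j$, hence $i=j$.

We fix such an $\omega$ for which, in addition, the conclusion of Lemma \ref{lem-average} (Appendix \ref{app}) holds with the measure $\rho$ of Proposition \ref{prop-optics}. Let
$$\Psi(\lambda)=\sum_{j,\epsilon}e^{i\lambda a_{j,\epsilon}}\Psi_{j,\epsilon},\qquad\Psi_{j,\epsilon}=\epsilon\,c_j\,\sigma\big(u(r,x_j+\epsilon\tau_j\omega)\big).$$
By Corollary \ref{cor-vanish} and Proposition \ref{prop-optics},
\begin{equation}
\label{Psi}
\|\Psi(\lambda_k)\|\to 0\quad\mbox{whenever }\lambda_k\to\infty\mbox{ and }\cE_\rho(\lambda_k\omega)\to 0 .
\end{equation}
On the other hand, since the $a_{j,\epsilon}$ are distinct,
$$\lim_{L\to\infty}\frac1L\int_0^L\|\Psi(\lambda)\|^2d\lambda=\sum_{j,\epsilon}\|\Psi_{j,\epsilon}\|^2=:m_0 .$$
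Suppose that $m_0>0$. As $\|\Psi\|$ is bounded, the set $\Lambda=\{\lambda>0;\ \|\Psi(\lambda)\|^2\geq m_0/2\}$ has positive lower density. By Lemma \ref{lem-average}, it contains a sequence $\lambda_k\to\infty$ with $\cE_\rho(\lambda_k\omega)\to 0$. This contradicts \eqref{Psi}. So $m_0=0$, which gives \eqref{cone} for almost every $\omega$. By $L^2(\Omega)$-continuity, \eqref{cone} holds for every $\omega$.

{\em Case 2: $d=n=1$.} Write $(t,x,c)$ for $(t_1,x_1,c_1)$, and fix $r<t$. We use Remark \ref{rem-physical}, with $G(s,y)=\frac12 1_{\{|y|<s\}}$. For $z\in\bR$, let $V_z$ be the solution of
$$V_z(s,y)=G(s-r,y-z)\sigma(u(r,z))+KV_z(s,y).$$
By Picard iteration, $\|V_z(s,y)\|$ is bounded uniformly in $(z,s,y)$, and $V_z(s,y)=0$ unless $|y-z|<s-r$. By the stochastic Fubini theorem, $\int e^{i\xi z}V_z\,dz$ satisfies \eqref{eq-Y-phys}, so it coincides with $Y_{r,\xi}$. By Corollary \ref{cor-vanish} and the injectivity of the Fourier transform, $cV_z(t,x)=0$ a.s., for almost all $z$.

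Take $z=x+(t-r-\varepsilon)\omega$, with $\omega=\pm1$ and $0<\varepsilon<t-r$. At each time $s$, the integrands in $KV_z(t,x)$ are supported in an interval of length at most $\varepsilon$. Hence
$$\big\|V_z(t,x)-\tfrac12\sigma(u(r,z))\big\|^2\leq C\big(\varepsilon\,\Gamma([-\varepsilon,\varepsilon])+\varepsilon^2\big).$$
We obtain \eqref{cone} by letting $\varepsilon\to 0$ along values for which $cV_z(t,x)=0$.
\end{proof}

\section{Proofs of Theorems \ref{th-main} and \ref{th-local}}
\label{sec-proof}

In this section, we combine the previous results with criterion \eqref{BH}.

\bigskip

\noindent{\bf Proof of Theorem \ref{th-main}:} By Lemma \ref{lem-t0}, $u(t,x)=w(t)$ a.s. for $t\leq t_0$. In particular, the condition is necessary.

Suppose that $t_j>t_0$ for all $j$, and take $T=\max_jt_j$. On the event $\{\det\gamma_F=0\}$, let $c=(c_1,\ldots,c_n)$ be a unit vector in the kernel of $\gamma_F$, chosen measurably. Outside this event, let $c=0$. Then
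$$\Big\|\sum_jc_jDu(t_j,x_j)\Big\|_\cH^2=c\cdot\gamma_Fc=0 .$$
By Theorem \ref{th-cone}, and since the law of $u(r,y)$ does not depend on $y$,
$$\bP(c_j\neq 0)\leq\bP\big(\sigma(u(r))=0\big)\quad\mbox{for all } r\in[0,t_j).$$
By Lemma \ref{lem-t0}, $c_j=0$ a.s. for every $j$. This means that $\det\gamma_F>0$ a.s., and \eqref{BH} gives the result. $\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{th-local}:} We may take $x=0$ and $T=t$. Let $A=\{Du(t)=0\}$, and fix a point $\xi$ in the support of $\mu$. By Corollary \ref{cor-vanish}, $1_AY_{r,\xi}(t)=0$ a.s. for all $r<t$.

Since $|S_s|\leq s$ on $\bR^d$, \eqref{stable} gives $\sup_{s\leq t}\|Y_{r,\xi}(s)\|\leq C(t-r)$. As $Y_{r,\xi}$ vanishes on $[0,r]$, \eqref{AB} then gives $\|\cK_\xi Y_{r,\xi}(t)\|\leq C(t-r)^{3/2}$. Moreover, $S_s/s$ is bounded by $1$ and converges pointwise to $1$ as $s\downarrow 0$. So \eqref{eq-Y} and the continuity of $u$ imply that
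$$\frac{Y_{r,\xi}(t)}{t-r}\to\sigma(u(t))\quad\mbox{in }L^2(\Omega),\quad\mbox{as }r\uparrow t .$$
Hence $\sigma(u(t))=0$ a.s. on $A$. If $B\subset\{\sigma\neq 0\}$ is a Borel null set, it follows from \eqref{BH} that $\bP(u(t)\in B)=\bP(u(t)\in B,\ Du(t)\neq 0)=0$. $\Box$

\begin{remark}
\label{rem-d1}
{\rm In dimension $1$, joint densities need not exist. Take $b=0$, $u_0=0$, $v_0=1$, and a smooth $\sigma$ supported in $[-1,1]$ with $\sigma(0)\neq 0$, so that $t_0=0$. The solution has a continuous version, and $\E\,u(2,0)=2$. So for some $\varepsilon\in(0,1)$, with positive probability, $u>1$ on the square $U=\{|s-2|+|y|\leq\varepsilon\}$. On this event,
$$u(2+\varepsilon,0)+u(2-\varepsilon,0)-u(2,\varepsilon)-u(2,-\varepsilon)=\frac12\int_U\sigma(u(s,y))W(ds,dy)=0 .$$}
\end{remark}

\section{Proof of Theorem \ref{th-smooth}}
\label{sec-smooth}

In this section, we make the previous argument quantitative for $d\leq 3$. We test the derivative against a thin plane pulse, which is a superposition of high-frequency waves with a common direction. The hypotheses of Theorem \ref{th-smooth} are in force, and $T=\max_jt_j$.

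We use two facts from \cite{NQ07}. They are stated there for vanishing initial data, but the deterministic term $u_0+tv_0$ plays no role in their proofs. First, $u$ is bounded in every $L^p(\Omega)$ on $[0,T]\times\bR^d$, and $u(t,x)\in\bD^\infty$. Second, if $p\geq 2$ and $N$ is predictable and bounded in $L^p(\Omega)$, then
\begin{equation}
\label{BDG}
\begin{split}
&\Big\|\int_0^t\!\int_{\bR^d}G(t-s,x-y)N(s,y)W(ds,dy)\Big\|_p^2\\
&\quad\leq C_p\int_0^t\!\iint G(t-s,x-dy)G(t-s,x-dy')f(y-y')\|N(s,y)\|_p\|N(s,y')\|_p\,ds .
\end{split}
\end{equation}

Fix $q\in(1,2]$ with $q\beta<2\wedge d$, and let $\alpha=1-1/q\in(0,1/2]$. The Riesz kernel of exponent $q\beta$ satisfies \eqref{dalang}. Hence, by Assumption B,
\begin{equation}
\label{fq}
\sup_{s\leq T}\iint G(s,dy)G(s,dy')f(y-y')^q<\infty .
\end{equation}
We also need the following consequence of the formula for $\widehat{G(s)}$. For any unit vector $\omega$,
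\begin{equation}
\label{projection}
\mbox{the image of $G(s)$ under $y\mapsto\omega\cdot y$ has density $\tfrac12 1_{[-s,s]}$.}
\end{equation}

We now construct the pulse. Let $\cC$ be the union of the cones $\{(s,y);\ 0\leq s\leq t_j,\ |y-x_j|\leq t_j-s\}$. Let $\chi\in C_c^\infty(\bR^d)$ be a real function equal to $1$ on the bases of these cones. Let $\varphi:\bR\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $a\in\bR$ and $\delta>0$, set $\varphi_\delta(y)=\varphi((y-a)/\delta)$.

Let $m$ be the smallest integer in \eqref{finite-order}, and let $\kappa=\int_0^\delta\sigma(w(r))dr$. For small $\delta$, $|\kappa|\geq\delta^{m+1}/C$, and $\pi(dr)=\kappa^{-1}\sigma(w(r))dr$ is a probability measure on $[0,\delta]$. Given a unit vector $\omega$, we define
$$h(r,z)=\kappa^{-1}1_{[0,\delta]}(r)\chi(z)\varphi_\delta'(\omega\cdot z),\qquad H(r,\xi)=(2\pi)^{-d}\,\frac{\widehat h(r,\xi)}{g(\xi)} .$$
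Integrating by parts $2k$ times, we get $(1+|\xi|^2)^k|\widehat h(r,\xi)|\leq C|\kappa|^{-1}\delta^{-2k-1}$. By Assumption B, $H\in\cH$ and
\begin{equation}
\label{H-norm}
\|H\|_\cH\leq C\delta^{-L},\qquad L=m+2k+2 .
\end{equation}
Finally, let
$$\Phi(t,x)=\frac12\int_0^{t\wedge\delta}\big[\varphi_\delta(\omega\cdot x+t-r)-\varphi_\delta(\omega\cdot x-t+r)\big]\pi(dr).$$

\begin{lemma}
\label{lem-pulse}
For any $p\geq 2$ and all small $\delta$,
$$\sup_{(t,x)\in\cC}\big\|\langle Du(t,x),H\rangle_\cH-\Phi(t,x)\big\|_p\leq C_p\delta^\alpha .$$
\end{lemma}

\begin{proof}
Let $N(t,x)=\langle Du(t,x),H\rangle_\cH$. We integrate \eqref{eq-Y-phys} against $\overline{H(r,\xi)}\,dr\,\mu(d\xi)=(2\pi)^{-d}\overline{\widehat h(r,\xi)}\,dr\,d\xi$. By Theorem \ref{th-D}, the stochastic Fubini theorem and Fourier inversion, $N=N_0+KN$, where
$$N_0(t,x)=\int_0^t\!\int_{\bR^d}G(t-r,x-dz)\,\sigma(u(r,z))h(r,z)\,dr .$$
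By Remark \ref{rem-physical}, $N$ is bounded in $L^p(\Omega)$. We write
\begin{equation}
\label{N-Phi}
N-\Phi=(N_0-\Phi)+K\Phi+K(N-\Phi),
\end{equation}
and we estimate the first two terms on $\cC$.

{\em Step 1. (The first term)} Let $(t,x)\in\cC$. The function $\chi$ equals $1$ on the support of $G(t-r,x-dz)$. By \eqref{projection}, $\Phi(t,x)$ is obtained from $N_0(t,x)$ by replacing $u(r,z)$ with $w(r)$. The proof of \eqref{u-w}, with \eqref{BDG} in place of \eqref{AB}, gives
$$\|u(r,z)-w(r)\|_p^2\leq C_p\int_0^r\sigma(w(s))^2ds\leq C_p\,r^{2m+1}.$$
Again by \eqref{projection}, $\int G(t-r,x-dz)|\varphi_\delta'(\omega\cdot z)|\leq\frac12\|\varphi'\|_{L^1}$. Therefore,
$$\|N_0(t,x)-\Phi(t,x)\|_p\leq C_p|\kappa|^{-1}\int_0^\delta r^{m+1/2}dr\leq C_p\delta^{1/2}.$$

{\em Step 2. (The second term)} We have $|\Phi|\leq 1/2$, and $\Phi(s,\cdot)$ vanishes outside the union of two slabs:
$$E_s=\{y;\ |\omega\cdot y+s-a|\leq 3\delta\}\cup\{y;\ |\omega\cdot y-s-a|\leq 3\delta\}.$$
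By \eqref{projection}, the measure $G(t-s,x-dy)$ gives mass at most $6\delta$ to $E_s$. So the drift part of $K\Phi$ is bounded by $C\delta$. By H\"older's inequality and \eqref{fq},
$$\iint_{E_s\times E_s}G(t-s,x-dy)G(t-s,x-dy')f(y-y')\leq C(6\delta)^{2\alpha}.$$
Using \eqref{BDG}, we obtain $\|K\Phi(t,x)\|_p\leq C_p\delta^\alpha$.

The set $\cC$ contains the backward cone of each of its points. The conclusion therefore follows from \eqref{N-Phi}, \eqref{K-bound} and Gronwall's lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th-smooth}:} Since $d\geq 2$ or $n=1$, we can choose $\omega$ such that the $2n$ numbers $\omega\cdot x_j\pm t_j$ are distinct, as in the proof of Theorem \ref{th-cone}. Let $H_i$ and $\Phi_i$ be the objects constructed above with $a=\omega\cdot x_i+t_i$. For small $\delta$, $\Phi_i(t_j,x_j)$ equals $1/2$ if $i=j$ and $0$ otherwise. Let $\Omega_\delta$ be the event on which
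$$\big|\langle Du(t_j,x_j),H_i\rangle_\cH-\tfrac12 1_{\{i=j\}}\big|\leq\frac{1}{4n}\quad\mbox{for all } i,j .$$
By Lemma \ref{lem-pulse} and Markov's inequality, $\bP(\Omega_\delta^c)\leq C_p\delta^{\alpha p}$ for every $p\geq 2$.

Let $c\in\bR^n$ be a unit vector, and choose $i$ with $|c_i|\geq n^{-1/2}$. On $\Omega_\delta$,
$$\|H_i\|_\cH\,(c\cdot\gamma_Fc)^{1/2}\geq\Big|\sum_jc_j\langle Du(t_j,x_j),H_i\rangle_\cH\Big|\geq\frac{|c_i|}{2}-\frac{1}{4n}\sum_j|c_j|\geq\frac{1}{4\sqrt n}.$$
By \eqref{H-norm}, the smallest eigenvalue of $\gamma_F$ is at least $\delta^{2L}/C$ on $\Omega_\delta$. Since $L$ and $\alpha$ do not depend on $p$, it follows that $(\det\gamma_F)^{-1}$ has moments of all orders. As the components of $F$ are in $\bD^\infty$, $F$ has an infinitely differentiable density, by Proposition 2.1.5 of \cite{nualart06}. $\Box$

\appendix

\section{An averaging lemma}
\label{app}

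In this section, we prove the result which was used to select the frequencies in the proof of Theorem \ref{th-cone}. A Borel set $\Lambda\subset(0,\infty)$ has {\em positive lower density} if $\liminf_{L\to\infty}|\Lambda\cap(0,L)|/L>0$.

\begin{lemma}
\label{lem-average}
Let $d\geq 2$ and let $\rho$ be a finite measure on $\bR^d$. For almost every unit vector $\omega$, the following holds: every Borel set $\Lambda$ of positive lower density contains a sequence $\lambda_k\to\infty$ such that $\cE_\rho(\lambda_k\omega)\to 0$.
\end{lemma}

\begin{proof}
If $|\xi|\geq 2$ and $\eta\in Q(\xi)$, then
$$|\eta|>1,\qquad \tfrac23|\eta|<|\xi|<2|\eta|,\qquad|\eta+\xi|<|\eta| .$$
By Fubini's theorem,
$$\int_{|\xi|\geq 2}\frac{\cE_\rho(\xi)}{|\xi|^d\log|\xi|}\,d\xi\leq C\int_{|\eta|>1}\frac{|\eta|^{2-d}}{\log(2+|\eta|)}\Big(\int_{|\zeta|<|\eta|}\frac{d\zeta}{1+|\zeta|^2}\Big)\rho(d\eta).$$
The inner integral is at most $C|\eta|^{d-2}$ if $d\geq 3$, and at most $C\log(2+|\eta|)$ if $d=2$. So the right-hand side is finite. Passing to polar coordinates, we find that for almost every $\omega$,
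\begin{equation}
\label{radial}
\int_2^\infty\cE_\rho(\lambda\omega)\,\frac{d\lambda}{\lambda\log\lambda}<\infty .
\end{equation}
If $\Lambda$ has positive lower density, an integration by parts gives
$$\int_{\Lambda\cap[2,\infty)}\frac{d\lambda}{\lambda\log\lambda}\geq\int_2^\infty\frac{|\Lambda\cap[2,\lambda]|}{\lambda^2\log\lambda}\,d\lambda=\infty .$$
Together with \eqref{radial}, this shows that the lower limit of $\cE_\rho(\lambda\omega)$, as $\lambda\to\infty$ in $\Lambda$, is $0$.
\end{proof}

\end{document}
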